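\documentclass[envcountsame]{llncs}

\newcommand{\rela}{\mathbf{A}}
\newcommand{\relb}{\mathbf{B}}
\newcommand{\relt}{\mathbf{T}}
\newcommand{\dom}{\mathsf{dom}}

\begin{document}

\title{Cover Games Without Unravellings:\\
A Short Proof of the Chen--Dalmau Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Constraint satisfaction is tractable on structures of bounded generalized
hypertree width. Chen and Dalmau explained this by a game: the Duplicator wins
their $k$-cover game on $\rela, \relb$ exactly when every structure of width
at most $k$ that maps to $\rela$ also maps to $\relb$. We give a short,
self-contained proof of this theorem. In the harder direction, the winning
strategy comes from a single minimal choice, and it is verified by adding
leaves to a tree decomposition.
\end{abstract}

\section{Introduction}

The \emph{constraint satisfaction problem} (CSP) asks whether one relational
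structure $\rela$ has a homomorphism to another, $\relb$. The problem is
NP-complete, but it becomes tractable when $\rela$ is sufficiently tree-like.
For bounded treewidth, this is explained by the existential pebble games of
Kolaitis and Vardi~\cite{kv95}. The winner of such a game can be computed in
polynomial time, and the Duplicator wins precisely when no structure of small
treewidth maps to $\rela$ without mapping to $\relb$~\cite{dkv02,akv04}.

Chen and Dalmau~\cite{cd05} carried this picture over to \emph{generalized
hypertree width}~\cite{gls03}, or \emph{coverwidth}, a measure suited to
relations of unbounded arity. Their main theorem (Theorem~\ref{thm:main} below)
characterizes the \emph{existential $k$-cover game} by homomorphisms from
structures of coverwidth at most $k$. In one direction, a strategy is followed
down a decomposition to produce a homomorphism. The work lies in the converse,
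where a strategy has to be extracted from the mere existence of homomorphisms.

We know of two earlier routes to the converse. The original proof~\cite{cd05}
collects the partial functions that extend to every suitable structure with
distinguished elements. It checks the three requirements on a strategy by three
separate constructions, the last of which amalgamates a family of such
structures. The second route, the simpler of the two, is by \emph{unravelling}.
Barcel\'o, Romero and Zeume~\cite[Section~2.3]{brz19}, adapting~\cite{kv95},
form the tree of all $c$-round plays of the Spoiler, rename elements to turn
this tree into a structure, and match the homomorphisms of that structure with
$c$-round strategies. The converse follows on passing from all finite $c$ to
the unbounded game. For related games one can instead use an infinite
unravelling~\cite{adw17,am21}, and return to finite structures by compactness,
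as is done for arc consistency~\cite{kozik16}.

In this paper, we obtain the strategy directly. Roughly speaking, we take a
\emph{minimal} set $H$ of partial functions such that every structure of small
coverwidth mapping to $\rela$ can be mapped to $\relb$ using only members of
$H$ on its bags. By minimality, each $h \in H$ is unavoidable in some
structure. Hanging a move of the Spoiler on the bags of that structure then
forces $H$ to contain a reply from $h$. This one step yields both of the
substantial requirements on a strategy. There is no tree of plays, no game with
a bounded number of rounds, no passage to a limit, and no amalgam of structures
with distinguished elements.

The minimal choice is our contribution; we have not seen it used for this
theorem. The other ingredients are familiar. The forward direction is the usual
top-down argument, Lemma~\ref{lem:blocks} is a variant of the compact
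strategies of~\cite{cd05}, and enlarging an obstruction by pendant pieces goes
back to work on tree duality~\cite{hnz96,fv98}. No earlier result is assumed.
In the last section, we recover the tractability theorem of~\cite{cd05}.

\paragraph{\bf Definitions.}
All structures are finite and share a finite relational signature. The
universes of $\rela$ and $\relb$ are $A$ and $B$. A \emph{homomorphism} from
$\rela$ to $\relb$ is a map $A \to B$ that takes each tuple of each relation
$R^{\rela}$ to a tuple of $R^{\relb}$; we write $\rela \to \relb$ if there is
one. For $V \subseteq A$, the structure $\rela[V]$ has universe $V$ and those
tuples of $\rela$ whose entries all lie in $V$. The domain of a partial
function $h$ is written $\dom(h)$.

\section{Coverwidth}

This section recalls the width measure, as defined in~\cite{cd05}. The set of
entries of a tuple of a structure is a \emph{hyperedge} of that structure. An
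element that lies in no hyperedge is \emph{isolated}.

\begin{definition}
A \emph{tree decomposition} of a structure is a finite tree with a set $X_t$ of
elements, called a \emph{bag}, at each node $t$. Every hyperedge must be
contained in a bag, and the nodes whose bags contain any given element must
form a non-empty connected subtree.
\end{definition}

\begin{definition}
The \emph{weight} of a set of elements is the least number of hyperedges needed
to cover its non-isolated members. A structure has \emph{coverwidth} $\leq k$
if it has a tree decomposition all of whose bags have weight $\leq k$.
\end{definition}

Since isolated elements cost nothing, the weight of a set can grow when a
homomorphism is applied or a tuple is added. The argument in~\cite{cd05} passes
over this point. We allow for it below, so that the theorem is proved for all
structures.

\section{Pebble Games}

In the existential $k$-cover game on $\rela, \relb$, the Spoiler places and
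lifts pebbles on $\rela$, keeping the weight of the pebbled set at most $k$.
The Duplicator answers on $\relb$, and must keep the resulting partial function
a projective homomorphism. The formal definitions, again from~\cite{cd05}, are
as follows.

\begin{definition}
A partial function $h$ from $A$ to $B$ is a \emph{projective homomorphism} if
each tuple $(a_1, \ldots, a_r)$ of each relation $R^{\rela}$ has a counterpart
$(b_1, \ldots, b_r) \in R^{\relb}$ with $b_i = h(a_i)$ whenever
$a_i \in \dom(h)$.
\end{definition}

\begin{definition}
A \emph{winning strategy} for the Duplicator is a non-empty set $H$ of
projective homomorphisms that is closed under subfunctions and has the
\emph{forth property}: if $h \in H$, $a \in A \setminus \dom(h)$, and
$\dom(h) \cup \{a\}$ has weight $\leq k$, then $h$ has an extension in $H$ with
domain $\dom(h) \cup \{a\}$.
\end{definition}

\begin{theorem}[Chen and Dalmau~\cite{cd05}]
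\label{thm:main}
For every $k \geq 1$ and all structures $\rela$ and $\relb$, these two
conditions are equivalent.
\begin{itemize}
\item The Duplicator has a winning strategy in the existential $k$-cover game
on $\rela, \relb$.
\item Every structure $\relt$ of coverwidth $\leq k$ with $\relt \to \rela$
satisfies $\relt \to \relb$.
\end{itemize}
\end{theorem}

\section{Proof of Theorem~\ref{thm:main}}

Let $I$ be the set of isolated elements of $\rela$. A \emph{block} is the union
of $I$ and at most $k$ hyperedges of $\rela$. Thus a subset of $A$ has weight
$\leq k$ exactly when it is contained in a block. We first restate the
definition of a strategy in terms of blocks.

\begin{lemma}
\label{lem:blocks}
A non-empty set $H$ of partial functions from $A$ to $B$ that is closed under
subfunctions is a winning strategy if and only if
\begin{itemize}
\item[$(*)$] for every $h \in H$ and every block $V$, the set $H$ contains a
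homomorphism $h'$ from $\rela[V]$ to $\relb$ that agrees with $h$ on
$V \cap \dom(h)$.
\end{itemize}
\end{lemma}

\begin{proof}
If $H$ is a winning strategy, restrict $h$ to $V \cap \dom(h)$ and add the
other elements of $V$ one at a time by the forth property. The result is a
projective homomorphism with domain $V$, hence a homomorphism from $\rela[V]$.

Conversely, assume $(*)$ and let $h \in H$. For the forth property, choose
$V \supseteq \dom(h) \cup \{a\}$ and restrict $h'$. To see that $h$ is
projective, choose $V$ to contain the entries of the given tuple; the image of
the tuple under $h'$ is a counterpart.
\qed
\end{proof}

We now prove the two directions of the theorem.

\paragraph{$(\Rightarrow)$}
Let $H$ be a winning strategy, let $f$ be a homomorphism from $\relt$ to
$\rela$, and take a tree decomposition of $\relt$ with bags of weight $\leq k$.
Remove each isolated element of $\relt$ from all bags and give it a leaf bag of
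its own. Every bag $X_t$ is now a singleton or is covered by at most $k$
hyperedges, so $f(X_t)$ lies in a block $V_t$.

Root the tree. Going down from the root, use $(*)$ to choose homomorphisms
$h_t \in H$ from $\rela[V_t]$ to $\relb$, each agreeing with that of its parent
where both are defined. Put $g(x) = h_t(f(x))$ for $x \in X_t$. This does not
depend on $t$, because the nodes whose bags contain $x$ are connected. Each
tuple of $\relt$ lies in some bag $X_t$, where $g = h_t \circ f$, so $g$ is a
homomorphism from $\relt$ to $\relb$.

\paragraph{$(\Leftarrow)$}
A \emph{test} is a structure $\relt$ equipped with a homomorphism $f$ to
$\rela$ and a tree decomposition in which each bag is covered by $f^{-1}(I)$
and at most $k$ hyperedges. The elements of $f^{-1}(I)$ are isolated, so a test
has coverwidth $\leq k$. By hypothesis, it has a homomorphism to $\relb$.

A \emph{site} of a test is a set $X$ that is contained in a bag and on which
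$f$ is injective. At each site, a homomorphism $g$ from $\relt$ to $\relb$
induces a partial function from $A$ to $B$, namely
$$g_X = \{ (f(x), g(x)) : x \in X \}.$$
Call $g$ an \emph{$H$-solution} if $g_X \in H$ for every site $X$.

\emph{Let $H$ be an inclusion-minimal set of partial functions from $A$ to $B$
such that every test has an $H$-solution.} There is such a set, since the
finite set of all partial functions has the required property. It is non-empty,
since $\rela[V]$ with a single bag is a test for any block $V$. We show that
$H$ is a winning strategy.

Fix $h \in H$. By minimality, some test $\relt$ has no
$(H \setminus \{h\})$-solution. That is,
\begin{itemize}
\item[$(\dagger)$] every $H$-solution $g$ of $\relt$ has $g_X = h$ at some site
$X$.
\end{itemize}
Such a $g$ exists, and subsets of sites are sites, so all subfunctions of $h$
belong to $H$. By Lemma~\ref{lem:blocks}, it remains to check $(*)$ for $h$ and
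a block $V$.

Hang a copy of $\rela[V]$ on every site $X$ of $\relt$, as follows. Let $C_X$
consist of $X \cap f^{-1}(V)$ and, for each $a \in V \setminus f(X)$, a new
element which $f$ is to send to $a$. Then $f$ maps $C_X$ bijectively onto $V$.
Add the tuples of $\rela[V]$, transported to $C_X$ by this bijection, and
attach $C_X$ as a leaf to a bag containing $X$. The result $\relt^+$ is a test.
Indeed, $f$ is still a homomorphism; the old elements of $C_X$ lie in the
adjacent bag and the new ones in no other bag; the old bags keep their covers;
and $C_X$ inherits its cover from $V$.

Let $g$ be an $H$-solution of $\relt^+$. It restricts to an $H$-solution of
$\relt$, so by $(\dagger)$ we have $g_X = h$ at some site $X$ of $\relt$. Put
$h' = g_{C_X}$. Since $C_X$ is a site carrying a copy of $\rela[V]$, the
function $h'$ belongs to $H$ and is a homomorphism from $\rela[V]$ to $\relb$.
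Since $C_X$ contains $X \cap f^{-1}(V)$, it agrees with $h$ on
$V \cap \dom(h)$. This is $(*)$.
\qed

\section{The Algorithmic Viewpoint}

We close by deriving the main computational consequence of
Theorem~\ref{thm:main}. Both the result and the algorithm are due to Chen and
Dalmau. Structures $\rela$ and $\relt$ are \emph{homomorphically equivalent} if
$\rela \to \relt$ and $\relt \to \rela$.

\begin{theorem}[\cite{cd05}]
\label{thm:polytime}
Fix $k \geq 1$. One can decide $\rela \to \relb$ in polynomial time whenever
$\rela$ is homomorphically equivalent to a structure of coverwidth $\leq k$.
\end{theorem}

\begin{proof}
The case of empty $B$ is trivial. Otherwise, deleting the isolated elements of
$\rela$ affects neither the answer nor the hypothesis, so assume that there are
none. Let $P$ be the set of all homomorphisms from $\rela[V]$ to $\relb$, as
$V$ ranges over the blocks. Each is determined by at most $k$ tuples of $\rela$
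and their images in $\relb$, so $P$ can be listed in polynomial time.
Repeatedly delete any $h \in P$ for which there is a block $V$ such that no
member of $P$ with domain $V$ agrees with $h$ on $V \cap \dom(h)$. Accept if
$P$ is non-empty at the end.

If there is a homomorphism from $\rela$ to $\relb$, its restrictions to blocks
are never deleted, and the algorithm accepts. Conversely, if it accepts, the
subfunctions of the surviving maps satisfy $(*)$ and so form a winning
strategy. Let $\relt$ have coverwidth $\leq k$ and be homomorphically
equivalent to $\rela$. Theorem~\ref{thm:main} gives $\relt \to \relb$, and
therefore $\rela \to \relb$.
\qed
\end{proof}

\end{document}
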